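\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the strong rate for the Euler--Maruyama approximation of SDEs with H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler--Maruyama approximation of
\begin{align*}
X_t=x_0+\int_0^t b(s,X_s)\rd s+L_t,
\end{align*}
where $b$ is bounded and H\"older continuous and $L$ is a Wiener process or a truncated symmetric $\alpha$-stable process, $\alpha\in(1,2)$.
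We prove the strong rates of Menoukeu Pamen and Taguchi by one short argument for both noises.
The tools are a first-order gradient bound for the semigroup of $L$, the fundamental theorem of calculus, and Burkholder's inequality for finite sums.
No Kolmogorov equation is solved and no stochastic integral appears.
In the stable case the argument weakens the condition on the spatial H\"older exponent from $\beta>2-\alpha$ to $\beta>1-\alpha/2$.
It also gives existence and uniqueness of the solution.
\end{abstract}

\section{Introduction}

Let $L$ be a L\'evy process in $\real^d$, and consider the stochastic differential equation (SDE)
\begin{align}\label{SDE}
X_t=x_0+\int_0^t b(s,X_s)\rd s+L_t,\qquad x_0\in\real^d,\quad t\in[0,T].
\end{align}
We assume throughout that there are $\beta\in(0,1)$, $\eta\in[1/2,1]$ and $K>0$ such that, for all $s,t\in[0,T]$,
\begin{align}\label{drift}
\sup_x|b(t,x)|+\sup_{x\neq y}\frac{|b(t,x)-b(t,y)|}{|x-y|^\beta}\leq K,
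\qquad
\sup_x|b(t,x)-b(s,x)|\leq K|t-s|^\eta .
\end{align}
With $\eta_n(s):=\lfloor ns/T\rfloor T/n$, the Euler--Maruyama approximation of \eqref{SDE} is
\begin{align}\label{EM}
X^{(n)}_t=x_0+\int_0^t b\big(\eta_n(s),X^{(n)}_{\eta_n(s)}\big)\rd s+L_t .
\end{align}
For a Lipschitz drift, the error is estimated by Gronwall's inequality.
For a H\"older drift this fails, and one has to use the smoothing effect of the noise.
Menoukeu Pamen and Taguchi \cite{MT} proved that $\e[\sup_{t\leq T}|X_t-X^{(n)}_t|^p]$ is $O(n^{-p\beta/2})$ when $L$ is a Wiener process.
They obtained the bound $O(n^{-\min\{1,p\beta/2\}})$ when $L$ is a truncated symmetric $\alpha$-stable process and $\alpha+\beta>2$.

Two methods are in use for such estimates.
The first is the Zvonkin transformation, or It\^o--Tanaka trick \cite{Zv,FGP}.
One solves a Kolmogorov equation containing $b$, proves regularity of its solution beyond the first derivative, applies It\^o's formula and estimates the resulting stochastic integrals.
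This is the method of \cite{MT} and of the extensions by Mikulevi\v{c}ius and Xu \cite{MX} and by K\"uhn and Schilling \cite{KS}.
In the Wiener case, Fedrizzi and Flandoli \cite{FF} gave a version of the trick that needs only the heat equation.
They iterate the map $f\mapsto(\nabla u_f)\,b$, where $u_f$ solves the backward heat equation with source $f$.
Their proof of stability still uses It\^o's formula and the second derivatives of all the iterates.

The second method is based on L\^e's stochastic sewing lemma \cite{Le}.
Butkovsky, Dareiotis and Gerencs\'er \cite{BDG1,BDG2} used it to obtain rates better than those of \cite{MT}; see also \cite{MoT} for unbounded drifts.
In its simplest form \cite[Section 3.1]{BDG1}, one freezes the drift parts of $X$ and $X^{(n)}$ and estimates a four-point difference of the smoothed drift.
One then identifies the limit produced by the sewing lemma, closes the estimate on short intervals, and obtains the supremum in time from Kolmogorov's criterion.

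The purpose of this paper is to prove the theorems of \cite{MT} with less machinery; we do not pursue the better rates.
For two approximate solutions $X$ and $Y$, we estimate the integrals
\begin{align*}
A^f_t=\int_0^t\big(f(r,X_r)-f(r,Y_r)\big)\rd r
\end{align*}
\emph{for all $f$ in the unit ball of the H\"older space at once}.
Let $S$ be the supremum of their sizes on a short interval.
By Duhamel's formula, the conditional mean of an increment of $A^f$ equals, up to harmless terms, that of $A^g$, where $g$ lies in the same space and has small norm.
A martingale lemma shows that the conditional means control the increments themselves.
Hence $S\leq S/2+\text{(data)}$, which is the required estimate.
Since only conditional means are computed, the martingale part of It\^o's formula never arises.
That term is the reason why \cite{MT} needs second derivatives and a separate treatment of jumps.

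The ingredients have precedents.
The map $f\mapsto g$ is that of Fedrizzi and Flandoli \cite{FF}, and our supremum replaces their iteration.
Closing a Duhamel estimate over test functions from the space of the drift is a known technique for the \emph{weak} error; see Bencheikh and Jourdain \cite{BJ} and Jourdain and Menozzi \cite{JM}.
The martingale lemma (Lemma \ref{lem:mart}) is a special case of \cite{Le} combined with Kolmogorov's criterion, and it is related to the maximal inequality of Peligrad and Utev \cite{PU}.
We prove it directly, with a single subdivision.
Splitting off the small jumps to obtain gradient bounds is an idea found in Schilling, Sztonyk and Wang \cite{SSW}.
Our contribution is to combine these ingredients so that a weak-type estimate yields the strong error.

Section \ref{sec:prelim} contains three elementary lemmas and the statements of the main theorems, which are proved in Section \ref{sec:proof}.

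\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We work on a complete probability space $(\Omega,\F,\p)$ with a filtration $(\F_t)$ containing the null sets.
The process $L$ is c\`adl\`ag and adapted, and $L_t-L_s$ is independent of $\F_s$ for $s\leq t$.
\begin{itemize}
\item $\e_s:=\e[\,\cdot\mid\F_s]$, and $\|\cdot\|_{L^p}$ is the norm of $L^p(\Omega)$.
\item $|\cdot|$ is the Euclidean norm of a vector or the operator norm of a matrix, $^*$ is the transpose, and $\nabla\varphi$ is the Jacobian matrix of $\varphi$.
\item For a function $\varphi$ on $\real^d$, we set $[\varphi]_\beta:=\sup_{x\neq y}|\varphi(x)-\varphi(y)|/|x-y|^\beta$ and $\|\varphi\|_{C^\beta}:=\|\varphi\|_\infty+[\varphi]_\beta$. This norm is submultiplicative.
\item For a Borel function $f$ on $[0,T]\times\real^d$, we set $\|f\|_{C^\beta}:=\sup_t\|f(t,\cdot)\|_{C^\beta}$. Thus $\|b\|_{C^\beta}\leq K$.
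\end{itemize}
Constants $C$ may vary between occurrences.
They depend only on $K,T,d,p,\beta,\eta$ and the law of $L$, and in Lemma \ref{lem:noise} (ii) on $q$.

\subsection{The driving noise and its basic properties}

The process $L$ is one of the following.
\begin{itemize}
\item[(W)] A standard Wiener process. In this case we put $\alpha:=2$.
\item[(S)] A truncated symmetric $\alpha$-stable process with $\alpha\in(1,2)$. This means that $\e[e^{i\langle\xi,L_t\rangle}]=e^{-t\psi(\xi)}$, where, for some constant $c>0$,
\begin{align*}
\psi(\xi)=\int\big(1-\cos\langle\xi,z\rangle\big)\,\nu(\mathrm{d}z),
\qquad
\nu(\mathrm{d}z)=c\,\mathbf{1}_{\{|z|\leq1\}}|z|^{-d-\alpha}\rd z .
\end{align*}
\end{itemize}
Let $P_t\varphi(x):=\e[\varphi(x+L_t)]$.
The following standard facts are all that we use about the law of $L$.

\begin{Lem}\label{lem:noise}
(i) For $t\in(0,1]$ and $\varphi:\real^d\to\real^d$ with $\|\varphi\|_{C^\beta}<\infty$, the function $P_t\varphi$ is continuously differentiable, and
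\begin{align}
\|\nabla P_t\varphi\|_\infty&\leq Ct^{-1/\alpha}\|\varphi\|_\infty,
\qquad
[\nabla P_t\varphi]_\beta\leq Ct^{-1/\alpha}[\varphi]_\beta,\label{grad1}\\
\|\nabla P_t\varphi\|_\infty&\leq Ct^{-(1-\beta)/\alpha}[\varphi]_\beta .\label{grad2}
\end{align}
(ii) For $q>0$ and $t\in[0,T]$, we have $\e[|L_t|^q]\leq Ct^{q/2}$ in case (W) and $\e[|L_t|^q]\leq Ct^{\min\{1,q/2\}}$ in case (S).
\end{Lem}

\begin{proof}
(i) We claim that $L_1$ has a density $\rho$ in the Schwartz class, and that for $t\in(0,1]$ the variable $L_t$ has the law of $t^{1/\alpha}L_1+\zeta_t$ for some $\zeta_t$ independent of $L_1$.
In case (W), take $\zeta_t=0$.
In case (S), a change of variables gives
\begin{align*}
t\psi(\xi)-\psi(t^{1/\alpha}\xi)=t\int_{|z|>t^{1/\alpha}}\big(1-\cos\langle\xi,z\rangle\big)\,\nu(\mathrm{d}z)\geq0,
\end{align*}
and this is the characteristic exponent of a compound Poisson variable $\zeta_t$.
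The choice $t=|\xi|^{-\alpha}$ shows that $\psi(\xi)\geq|\xi|^\alpha\psi(\xi/|\xi|)$ for $|\xi|\geq1$, and $\psi$ is a positive constant on the unit sphere.
Since $\int|z|^k\nu(\mathrm{d}z)<\infty$ for all $k\geq2$, the function $\psi$ is smooth and its derivatives grow at most linearly.
Hence $e^{-\psi}$ is a Schwartz function, and so is $\rho$.

By the claim, $P_t\varphi(x)=\int\e[\varphi(x+\zeta_t+t^{1/\alpha}y)]\rho(y)\rd y$, and therefore
\begin{align*}
\nabla P_t\varphi(x)=-t^{-1/\alpha}\int\e\big[\varphi(x+\zeta_t+t^{1/\alpha}y)\big]\nabla\rho(y)\rd y ,
\end{align*}
where $\nabla\rho$ is a row vector.
This gives \eqref{grad1}.
Since $\int\nabla\rho=0$, we may subtract $\varphi(x+\zeta_t)$ inside the expectation, and \eqref{grad2} follows.

(ii) Case (W) follows by scaling.
In case (S), for $k\in\n$, the moment $\e[|L_t|^{2k}]=((-\Delta)^ke^{-t\psi})(0)$ is a polynomial in $t$ that vanishes at $t=0$, so it is $O(t)$.
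For $q\leq2$, use Jensen's inequality.
For $2\leq q\leq2k$, use $|x|^q\leq|x|^2+|x|^{2k}$.
\end{proof}

\subsection{Results on conditional means}

We call a process $V$ \emph{admissible} if it is given as
\begin{align*}
V_t=x_0+\int_0^tv_r\rd r+L_t,\qquad t\in[0,T],
\end{align*}
with $v$ progressively measurable and $|v|\leq K$.
The scheme \eqref{EM} is admissible, and so is every adapted solution of \eqref{SDE}.
The next lemma is Duhamel's formula for such processes.

\begin{Lem}\label{lem:duhamel}
Let $V$ be admissible and let $f:[0,T]\times\real^d\to\real^d$ satisfy $\|f\|_{C^\beta}<\infty$.
Fix $s<t$ in $[0,T]$ with $t-s\leq1$, and put
\begin{align}\label{u}
u(r,x):=\int_r^tP_{q-r}[f(q,\cdot)](x)\rd q,\qquad r\in[s,t].
\end{align}
Then
\begin{align*}
\e_s\int_s^tf(r,V_r)\rd r=u(s,V_s)+\e_s\int_s^t\nabla u(r,V_r)\,v_r\rd r .
\end{align*}
\end{Lem}

\begin{proof}
Fix $q\in(s,t]$, and let $\varphi$ be bounded with a bounded continuous derivative.
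The path $r\mapsto V_r+L_q-L_r$ is Lipschitz with derivative $v_r$.
By the fundamental theorem of calculus,
\begin{align*}
\varphi(V_q)=\varphi(V_s+L_q-L_s)+\int_s^q\nabla\varphi(V_r+L_q-L_r)\,v_r\rd r .
\end{align*}
Since $L_q-L_r$ is independent of $\F_r$, it follows that
\begin{align*}
\e_s[\varphi(V_q)]=P_{q-s}\varphi(V_s)+\e_s\int_s^q\nabla P_{q-r}\varphi(V_r)\,v_r\rd r .
\end{align*}
By \eqref{grad1} and $\alpha>1$, both sides are continuous in $\varphi$ for the supremum norm.
By mollification, the identity therefore holds for $\varphi=f(q,\cdot)$.
Now integrate over $q\in(s,t]$; the same bound justifies Fubini's theorem and the differentiation of \eqref{u} under the integral sign.
\end{proof}

For $p\geq2$, $\gamma>1/2$ and a continuous process $A$ on a compact interval $J$, define
\begin{align*}
\langle A\rangle_J:=\sup_{s<t\text{ in }J}\ (t-s)^{-\gamma}\Big\|\sup_{s\leq r\leq t}|A_r-A_s|\Big\|_{L^p}.
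\end{align*}
We use Burkholder's inequality \cite{Bu} in the following form.
There is $B=B(p,d)$ such that any $\real^d$-valued martingale differences $D_0,\ldots,D_{N-1}$ satisfy
\begin{align}\label{burk}
\Big\|\max_{k\leq N}\Big|\sum_{i<k}D_i\Big|\Big\|_{L^p}\leq B\sqrt N\max_i\|D_i\|_{L^p}.
\end{align}

\begin{Lem}\label{lem:mart}
Let $A$ be a continuous adapted $\real^d$-valued process with $\langle A\rangle_J<\infty$.
Suppose that $\|\e_s[A_t-A_s]\|_{L^p}\leq\Gamma(t-s)^\gamma$ for all $s<t$ in $J$.
Then $\langle A\rangle_J\leq C_*\Gamma$, where $C_*$ depends only on $p$, $\gamma$ and $d$.
\end{Lem}

\begin{proof}
Divide $[s,t]\subset J$ into $N$ intervals $[t_i,t_{i+1}]$ of length $\tau=(t-s)/N$, and put $\xi_i:=A_{t_{i+1}}-A_{t_i}$.
Then
\begin{align*}
\sup_{s\leq r\leq t}|A_r-A_s|
\leq\sum_{i<N}|\e_{t_i}\xi_i|
+\max_{k\leq N}\Big|\sum_{i<k}(\xi_i-\e_{t_i}\xi_i)\Big|
+\max_{i<N}\sup_{t_i\leq r\leq t_{i+1}}|A_r-A_{t_i}| .
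\end{align*}
In $L^p$, the first term is at most $N\Gamma\tau^\gamma$ by assumption.
The second is at most $2B\sqrt N\langle A\rangle_J\tau^\gamma$ by \eqref{burk}.
The third is at most $N^{1/p}\langle A\rangle_J\tau^\gamma$, because a maximum of $p$-th powers is bounded by their sum.
Dividing by $(t-s)^\gamma$, taking the supremum and using $p\geq2$, we get
\begin{align*}
\langle A\rangle_J\leq N^{1-\gamma}\Gamma+(2B+1)N^{1/2-\gamma}\langle A\rangle_J .
\end{align*}
Since $\gamma>1/2$, we can choose $N$ with $(2B+1)N^{1/2-\gamma}\leq1/2$.
\end{proof}

\subsection{Main theorems}

\begin{Thm}\label{thm:W}
Let $L$ be a Wiener process in $\real^d$ and let $b$ satisfy \eqref{drift}.
Then \eqref{SDE} has a unique strong solution $X$.
For every $p\geq1$ there is $C>0$ such that, for all $n\in\n$,
\begin{align*}
\e\Big[\sup_{0\leq t\leq T}\big|X_t-X^{(n)}_t\big|^p\Big]\leq\frac{C}{n^{p\beta/2}} .
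\end{align*}
\end{Thm}

\begin{Thm}\label{thm:S}
Let $L$ be a truncated symmetric $\alpha$-stable process in $\real^d$ with $\alpha\in(1,2)$, and let $b$ satisfy \eqref{drift} with $\beta>1-\alpha/2$.
Then \eqref{SDE} has a unique strong solution $X$.
For every $p\geq1$ there is $C>0$ such that, for all $n\in\n$,
\begin{align*}
\e\Big[\sup_{0\leq t\leq T}\big|X_t-X^{(n)}_t\big|^p\Big]\leq
\begin{cases}
C/n&\text{if }p\beta\geq2,\\
C/n^{p\beta/2}&\text{if }p\beta<2.
\end{cases}
\end{align*}
\end{Thm}

\begin{Rem}
These statements contain the two main theorems of \cite{MT}.
In the stable case, that paper assumes $d\geq2$, the existence of a unique strong solution, and $\beta>2-\alpha$, which implies $\beta>1-\alpha/2$.
The wider range of $\beta$ is not new.
It is Priola's range for pathwise uniqueness \cite{Pr}, and rates in this range are proved in \cite{MX,BDG2}.
\end{Rem}

\section{Proof of main theorems}\label{sec:proof}

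We treat (W) and (S) together.
We assume $\beta>1-\alpha/2$, which is automatic in case (W), and set
\begin{align*}
\gamma:=1-\frac{1-\beta}{\alpha}\in\Big(\frac12,1\Big),
\qquad
\kappa:=1-\frac1\alpha\in(0,\gamma).
\end{align*}
The \emph{defect} of an admissible process $V$, and its size, are
\begin{align*}
R^V_t:=v_t-b(t,V_t),
\qquad
\delta_p(V):=\sup_{0\leq t\leq T}\|R^V_t\|_{L^p}.
\end{align*}
An adapted solution of \eqref{SDE} has defect zero.

\subsection{A stability estimate}

\begin{Prop}\label{prop:stab}
Let $p\geq2$.
Any two admissible processes $X$ and $Y$ satisfy
\begin{align*}
\Big\|\sup_{0\leq t\leq T}|X_t-Y_t|\Big\|_{L^p}\leq C\big(\delta_p(X)+\delta_p(Y)\big).
\end{align*}
\end{Prop}

\begin{proof}
Put $Z:=X-Y$ and $\delta:=\delta_p(X)+\delta_p(Y)$.
Fix $J=[a,a+h]\subset[0,T]$ with $0<h\leq1$; the constants below do not depend on $J$.
For $f:[0,T]\times\real^d\to\real^d$, define
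\begin{align*}
A^f_t:=\int_0^t\big(f(r,X_r)-f(r,Y_r)\big)\rd r,
\qquad
S:=\sup_{\|f\|_{C^\beta}\leq1}\langle A^f\rangle_J .
\end{align*}
The trivial bound $|A^f_t-A^f_s|\leq2\|f\|_{C^\beta}|t-s|$ shows that $S\leq2$.
By linearity, $\langle A^f\rangle_J\leq S\|f\|_{C^\beta}$ for every $f$.
Since $Z_t=A^b_t+\int_0^t(R^X_r-R^Y_r)\rd r$ and $h^\gamma\leq h^\kappa\leq1$,
\begin{align}\label{Z}
\Big\|\sup_{t\in J}|Z_t|\Big\|_{L^p}\leq\|Z_a\|_{L^p}+Kh^\kappa S+\delta .
\end{align}

Now fix $f$ with $\|f\|_{C^\beta}\leq1$ and $s<t$ in $J$.
Let $u$ be given by \eqref{u}, and put $g(r,x):=\nabla u(r,x)\,b(r,x)$ for $r\in[s,t]$ and $g:=0$ for other $r$.
Integrating \eqref{grad2} and \eqref{grad1} in time gives
\begin{align}\label{ug}
\sup_{r\in[s,t]}\|\nabla u(r,\cdot)\|_\infty\leq C(t-s)^\gamma,
\qquad
\|g\|_{C^\beta}\leq Ch^\kappa .
\end{align}
Apply Lemma \ref{lem:duhamel} to $X$ and to $Y$, and subtract:
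\begin{align*}
\e_s[A^f_t-A^f_s]
&=\big(u(s,X_s)-u(s,Y_s)\big)+\e_s[A^g_t-A^g_s]\\
&\quad+\e_s\int_s^t\big(\nabla u(r,X_r)R^X_r-\nabla u(r,Y_r)R^Y_r\big)\rd r .
\end{align*}
We bound the three terms by \eqref{ug} and the definition of $S$, and then use \eqref{Z}:
\begin{align*}
\big\|\e_s[A^f_t-A^f_s]\big\|_{L^p}
&\leq C(t-s)^\gamma\big(\|Z_s\|_{L^p}+h^\kappa S+\delta\big)\\
&\leq C(t-s)^\gamma\big(\|Z_a\|_{L^p}+h^\kappa S+\delta\big).
\end{align*}
The constant does not depend on $s$, $t$ or $f$.
Applying Lemma \ref{lem:mart} to $A^f$ and taking the supremum over $f$, we obtain
\begin{align*}
S\leq C_1\big(\|Z_a\|_{L^p}+h^\kappa S+\delta\big),
\end{align*}
with $C_1$ independent of $J$.

Choose $m\in\n$ such that $h:=T/m\leq1$ and $C_1h^\kappa\leq1/2$.
As $S$ is finite, $S\leq2C_1(\|Z_a\|_{L^p}+\delta)$, and \eqref{Z} becomes
\begin{align*}
\Big\|\sup_{a\leq t\leq a+h}|Z_t|\Big\|_{L^p}\leq C\big(\|Z_a\|_{L^p}+\delta\big).
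\end{align*}
Since $Z_0=0$, applying this successively with $a=0,h,\ldots,(m-1)h$ proves the proposition.
\end{proof}

\subsection{Proof of Theorems \ref{thm:W} and \ref{thm:S}}

Let $p\geq2$.
By \eqref{drift} and \eqref{EM}, the defect of the scheme satisfies
\begin{align*}
\big|R^{X^{(n)}}_t\big|
=\big|b\big(\eta_n(t),X^{(n)}_{\eta_n(t)}\big)-b\big(t,X^{(n)}_t\big)\big|
\leq K\Big(\frac Tn\Big)^\eta+K\Big(\frac{KT}{n}+|L_t-L_{\eta_n(t)}|\Big)^\beta .
\end{align*}
Since $\eta\geq\beta/2$, Lemma \ref{lem:noise} (ii) with $q=p\beta$ gives
\begin{align}\label{defect}
\delta_p(X^{(n)})^p\leq
\begin{cases}
Cn^{-p\beta/2}&\text{in case (W)},\\
Cn^{-\min\{1,p\beta/2\}}&\text{in case (S)}.
\end{cases}
\end{align}

Proposition \ref{prop:stab}, applied to two solutions, gives pathwise uniqueness.
Applied to two schemes, it shows that $(X^{(n)}-L)_{n\in\n}$ is a Cauchy sequence in $L^2(\Omega;C([0,T];\real^d))$.
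Call the limit $X-L$.
Then $X$ is adapted to the completed filtration of $L$.
By \eqref{drift} and \eqref{defect}, we may let $n\to\infty$ in
\begin{align*}
X^{(n)}_t=x_0+\int_0^t\big(b(r,X^{(n)}_r)+R^{X^{(n)}}_r\big)\rd r+L_t ,
\end{align*}
so $X$ is a strong solution of \eqref{SDE}.

Finally, Proposition \ref{prop:stab} applied to $X$ and $X^{(n)}$, together with \eqref{defect}, gives both error bounds for $p\geq2$.
For $p=2$ the bound is $Cn^{-\beta}$ in both cases, so Jensen's inequality gives $Cn^{-p\beta/2}$ for $1\leq p<2$.
\qed

\end{document}
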